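\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linktocpage=true]{hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coder}{Coder}
\DeclareMathOperator{\Kap}{Kap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\begin{document}

\title{Kapranov's sh Leibniz Algebras from One Commutation Relation}
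\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu and Xiang attached an sh Leibniz algebra to every dg module valued derivation of a commutative dg algebra. They showed that the construction is functorial and homotopy invariant, and deduced that the sh Leibniz algebra of a Lie pair does not depend on auxiliary choices. We give a short, self-contained proof of these theorems. The recursion defining the brackets is a single commutation relation with a family of operators that generate the tensor algebra. As a result, every identity has to be checked only on words of length one, and one mapping property gives both functoriality and homotopy invariance.
\emph{MSC class}:~16E45, 17A32.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A strongly homotopy (sh) Leibniz algebra, or after a degree shift a Leibniz$_\infty[1]$ algebra, is an $L_\infty$ algebra whose brackets need not be symmetric~\cite{AP}. Atiyah classes are a natural source of such structures. The first example is due to Kapranov~\cite{Kap}: on a K\"ahler manifold, the operator $\bar\partial$, the curvature, and the iterated covariant derivatives of the curvature form an $L_\infty$ structure on the shifted Dolbeault complex of the tangent bundle.

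Chen, Sti\'enon and Xu~\cite{CSX} carried this over to a Lie pair $(L,A)$, that is, a Lie algebroid $L$ with a Lie subalgebroid $A$ over the same base. Put $B=L/A$ and $\Omega_A=\Gamma(\wedge^\bullet A^\vee)$. Choose a splitting $j\colon B\to L$, with associated projection $\pr_A\colon L\to A$, and an $L$-connection $\nabla^L$ on $B$ extending the Bott action of $A$. For $b\in\Gamma(B)$, extend $\nabla^L_{jb}$ to tensors and $A$-forms by letting it act on $\Gamma(A)$ as $x\mapsto\pr_A[jb,x]$. Their brackets on $\Omega_A(B)=\Gamma(\wedge^\bullet A^\vee\otimes B)$ have degree $1$, are $\Omega_A$-multilinear from the second one on, and are determined as follows, for $b,b'\in\Gamma(B)$ and $x\in\Gamma(A)$:
\begin{itemize}
\item $\lambda_1$ is the Chevalley--Eilenberg differential;
\item $\iota_x\lambda_2(b,b')=[\nabla^L_x,\nabla^L_{jb}]b'-\nabla^L_{[x,jb]}b'$;
\item $\lambda_{n+1}(b,-)=\lambda_n\circ\nabla^L_{jb}-\nabla^L_{jb}\circ\lambda_n$ for $n\geq2$.
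\end{itemize}
They asked how this structure varies with $j$ and $\nabla^L$.

Chen, Liu and Xiang~\cite{CLX} answered the question in an algebraic framework. Let $\A$ be a commutative differential graded algebra (cdga) and $\delta\colon\A\to\Omega$ a dg derivation with values in a dg $\A$-module. Let $\B=\Omega^\vee$ be the dual module, assumed projective as in~\cite{CLX}, and let $\partial$ be its differential. A $\delta$-connection $\nabla$ on $\B$ determines $n$-ary operations $\R_n$ of degree $1$ on $\B$ by
\begin{equation}\label{eq:R}
\R_1=\partial,\qquad
\R_2(b,-)=\nabla_{\partial b}-[\partial,\nabla_b],\qquad
\R_{n+1}(b,-)=-[\R_n,\nabla_b]\quad(n\geq2).
\end{equation}
Here $\R_2$ is the twisted Atiyah cocycle, and the last formula can also be written $\R_{n+1}(b,-)=(-1)^{\abs b}[\nabla_b,\R_n]$. The purpose of this note is to give a simpler proof of the three main theorems of~\cite{CLX}. The first one provides the structure.

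\begin{Thm}\label{thm:structure}
The operations $\R_n$ satisfy the Leibniz$_\infty[1]$ identities and are $\A$-multilinear for $n\geq2$. In other words, $(\B,\R)$ is a Leibniz$_\infty[1]$ $\A$-algebra.
\end{Thm}

The second one describes its dependence on $\delta$ and $\nabla$.

\begin{Thm}\label{thm:functor}
Choose a connection for each dg derivation of $\A$. Then $\delta\mapsto\Kap(\delta)=(\B,\R)$ extends to a contravariant functor from dg derivations of $\A$ to Leibniz$_\infty[1]$ $\A$-algebras, and $\Kap(\phi)$ has linear part $\phi^\vee$. Other choices of connections give naturally isomorphic functors. If $\delta,\delta'\colon\A\to\Omega$ are homotopic, then $\Kap(\delta)$ and $\Kap(\delta')$ are isomorphic.
\end{Thm}

The third one settles the question about Lie pairs. It has a companion for modules, which we prove as Corollary~\ref{cor:modules}.

\begin{Thm}\label{thm:pair}
For a Lie pair $(L,A)$, any two choices of $(j,\nabla^L)$ yield isomorphic Leibniz$_\infty[1]$ $\Omega_A$-algebra structures on $\Omega_A(L/A)$.
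\end{Thm}

In~\cite{CLX}, the Leibniz identities and the morphism identities are established by two separate inductions on sums over shuffles. The isomorphism attached to a homotopy is given there by a recursion over set partitions, and its verification, a third induction, is left to the reader. Our proof has none of these computations. On the tensor algebra of $\B$, let $D$ be the coderivation defined by the $\R_n$, and put $X_b(w)=b\otimes w+\nabla_bw$. Then~\eqref{eq:R} says precisely that
\[
[D,X_b]=X_{\partial b}.
\]
The operators $X_b$ generate all words from single letters. Since $D^2$ commutes with them, it vanishes. Likewise, for any suitable family $Y_b$ obeying the same relation, the equation $FX_b=Y_bF$ defines a morphism $F$. A map $f$ of dg modules compatible with the derivations gives the family $Y_b=X'_{f(b)}$, and a homotopy gives a family $Y$ that differs from $X$ by a coboundary.

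The symmetric counterpart of this commutation relation, for pre-Lie algebras, is due to Bandiera~\cite{Ban}. The operators $X_b$ on tensor algebras occur in the work of Gavrilov~\cite{Gav} and Calaque~\cite{Cal}.

Section~\ref{sec:derivations} fixes conventions and constructs the dg derivations of a Lie pair. Section~\ref{sec:functor} proves the three theorems. No result of~\cite{CLX} or~\cite{CSX} is used, and the few coalgebra facts that we need are proved as well. Section~\ref{sec:remarks} discusses the relation to earlier work.

\section{Dg derivations and their anchors}\label{sec:derivations}

\subsection{Symbols}
Fix a cdga $(\A,d)$ over a field $\K$. Modules are $\mathbb Z$-graded, elements and maps are homogeneous, and linearity and commutators are understood with Koszul signs. Tensor products of $\A$-modules are taken over $\A$. The differential of any dg module is written $\partial$.

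A $\K$-linear operator $Q$ on an $\A$-module has \emph{symbol} $\sigma\in\Der(\A)$ if
\[
Q(ae)=\sigma(a)e+(-1)^{\abs Q\abs a}aQ(e).
\]
Symbols are compatible with $\A$-linear combinations and with commutators. If $Q$ on $\E$ and $Q'$ on $\E'$ have the same symbol, then the definition shows at once that
\begin{itemize}
\item[(S1)] $Q\otimes1+1\otimes Q'$ is well defined on $\E\otimes\E'$ and has that symbol;
\item[(S2)] $Q'F-(-1)^{\abs F\abs Q}FQ$ is $\A$-linear whenever $F\colon\E\to\E'$ is.
\end{itemize}
Also, if $D$ has degree $1$ and symbol $d$, then
\begin{equation}\label{eq:dgmodule}
[D,aQ]=(da)Q+(-1)^{\abs a}a[D,Q].
\end{equation}

\subsection{Anchors, connections and homotopies}
We recall the terminology of~\cite{CLX}. A \emph{dg derivation} is a degree $0$ derivation $\delta\colon\A\to\Omega$ into a dg module such that $\partial\delta=\delta d$. A \emph{morphism} from $\delta'\colon\A\to\Omega'$ to $\delta$ is a dg module morphism $\phi\colon\Omega'\to\Omega$ with $\phi\delta'=\delta$. Two dg derivations $\delta,\delta'\colon\A\to\Omega$ are \emph{homotopic} if $\delta'-\delta=\partial h+hd$ for a derivation $h\colon\A\to\Omega$ of degree $-1$. A \emph{$\delta$-connection} on $\E$ is a $\K$-linear map $\nabla\colon\E\to\Omega\otimes\E$ of degree $0$ with $\nabla(ae)=\delta(a)\otimes e+a\nabla e$. We shall use these notions in dual form.

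\begin{Def}
An \emph{anchor} on a dg $\A$-module $\B$ is an $\A$-linear map $\rho\colon\B\to\Der(\A)$ of degree $0$ with $\rho_{\partial b}=[d,\rho_b]$. A \emph{$\rho$-connection} on $\E$ is an $\A$-linear map $\nabla\colon\B\to\End_\K(\E)$ of degree $0$ such that $\nabla_b$ has symbol $\rho_b$. Two anchors $\rho,\rho'$ on $\B$ are \emph{homotopic} if
\begin{equation}\label{eq:eta}
\rho'_b=\rho_b+[d,\eta_b]+\eta_{\partial b}
\end{equation}
for an $\A$-linear map $\eta\colon\B\to\Der(\A)$ of degree $-1$.
\end{Def}

The dual $\B=\Hom_\A(\Omega,\A)$ has differential $\partial b=d\circ b-(-1)^{\abs b}b\circ\partial$. Thus a dg derivation $\delta$ gives the anchor $\rho_b=b\circ\delta$, and a $\delta$-connection gives the $\rho$-connection $\nabla_b=(b\otimes1)\circ\nabla$. A morphism $\phi$ from $\delta'$ to $\delta$ gives a dg module morphism $\phi^\vee\colon\B\to\B'$ with $\rho'\circ\phi^\vee=\rho$. Finally, homotopic derivations have homotopic anchors. Indeed, for $\eta_b=(-1)^{\abs b}b\circ h$ we have
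\[
[d,\eta_b]=(-1)^{\abs b}d\circ b\circ h+b\circ h\circ d,\qquad
\eta_{\partial b}=-(-1)^{\abs b}d\circ b\circ h+b\circ\partial\circ h,
\]
and these add up to $b\circ(\delta'-\delta)$.

\begin{lem}\label{lem:lift}
If $\E$ is a projective $\A$-module and $\eta\colon\B\to\Der(\A)$ is $\A$-linear, then there is an $\A$-linear map $H\colon\B\to\End_\K(\E)$ of the same degree such that $H_b$ has symbol $\eta_b$.
\end{lem}

\begin{proof}
On a free module, apply $\eta_b$ to the coefficients. On a direct summand of a free module, compose this operator with the inclusion and the projection.
\end{proof}

Applying $\delta$ to the coefficients shows in the same way that projective modules carry $\delta$-connections.

\subsection{Lie pairs}\label{sec:pairs}
Let $(L,A)$ be a Lie pair and $B=L/A$. Take $\A=(\Omega_A,d)$ and $\Omega=\Omega_A(B^\vee)$, so that $\B=\Omega_A(B)$ is projective. Let $r\colon(\Omega_L,d_L)\to(\Omega_A,d)$ be the restriction of forms. Its kernel $\mathcal I$ is the ideal generated by $\Gamma(B^\vee)\subset\Gamma(L^\vee)$. Define $\kappa\colon\mathcal I\to\Omega$, of degree $-1$, by
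\[
b(\kappa\omega)=r(\iota_l\omega),\qquad\text{where $l\in\Gamma(L)$ is any lift of $b\in\Gamma(B)$.}
\]
The lift does not matter, because $r\iota_x\omega=\iota_xr\omega=0$ for $x\in\Gamma(A)$. For $\alpha\in\Omega_L$ and $\omega\in\mathcal I$ we have
\begin{equation}\label{eq:kappa}
\kappa(\alpha\omega)=(-1)^{\abs\alpha}r(\alpha)\kappa(\omega),\qquad \kappa d_L=-\partial\kappa.
\end{equation}
The first formula follows from $r\omega=0$. It makes $\kappa d_L+\partial\kappa$ linear over $\Omega_L$, so it suffices to check the second on $\beta\in\Gamma(B^\vee)$. There $\kappa\beta=\beta$, and $(d_L\beta)(l,x)=-x(\beta(l))+\beta([x,l])$ is minus the Bott derivative of $\beta$ along $x$, evaluated on $b$.

A splitting $j$ gives an algebra morphism $p_j=\pr_A^*\colon\Omega_A\to\Omega_L$ with $rp_j=\id$.

\begin{prop}\label{prop:splitting}
The maps $\delta_j=\kappa\circ(p_jd-d_Lp_j)\colon\Omega_A\to\Omega$ are dg derivations, and any two of them are homotopic.
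\end{prop}

\begin{proof}
Both $p_jd-d_Lp_j$ and $p_{j'}-p_j$ take values in $\mathcal I$. By the first formula in~\eqref{eq:kappa}, $\delta_j$ and $h=\kappa\circ(p_{j'}-p_j)$ are derivations of degrees $0$ and $-1$. By the second, $\partial\delta_j=-\kappa d_Lp_jd=\delta_jd$ and $\delta_{j'}-\delta_j=hd+\partial h$.
\end{proof}

Since $\iota_{jb}p_j=0$, the anchor of $\delta_j$ is $\rho_b=-r\iota_{jb}d_Lp_j$ for $b\in\Gamma(B)$. On a function $u$ and on $\xi\in\Gamma(A^\vee)$ this reads
\begin{equation}\label{eq:pairanchor}
\rho_bu=-(jb)(u),\qquad(\rho_b\xi)(x)=-(jb)(\xi(x))+\xi(\pr_A[jb,x]).
\end{equation}

\section{The Kapranov functor}\label{sec:functor}

\subsection{\texorpdfstring{Leibniz$_\infty[1]$}{Leibniz-infinity[1]} algebras}
For an $\A$-module $V$, put $T_+(V)=\bigoplus_{n\geq1}V^{\otimes n}$ and $T(V)=\A\oplus T_+(V)$, and let $\pi\colon T(V)\to V$ be the projection. We write tensors as words $v_1\cdots v_n$, and $v_I$ is the subword indexed by a set $I$, with $v_\emptyset=1$. Every sign $\pm$ below is the Koszul sign.

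Let $q=(q_n)\colon T_+(V)\to V$ be a map such that $q_1$ has symbol $\sigma$ and $q_n$ is $\A$-linear for $n\geq2$. Define $\hat q$ on $T(V)$ by $\hat q|_\A=\sigma$ and
\begin{equation}\label{eq:hat}
\hat q(v_1\cdots v_n)=\sum_{k=1}^n\ \sum_{I\sqcup J=\{1,\dots,k-1\}}\pm\,v_I\,q(v_Jv_k)\,v_{k+1}\cdots v_n.
\end{equation}
Thus one applies $q$ to a nonempty set of letters and puts the result in the place of the last of them. The terms involving $q_1$ add up to a well-defined operator by (S1), and the other terms are $\A$-multilinear. Hence $\hat q$ is well defined and has symbol $\sigma$.

For an $\A$-linear map $f=(f_n)\colon T_+(V)\to V'$ of degree $0$, define an $\A$-linear map $\tilde f\colon T(V)\to T(V')$ by $\tilde f(1)=1$ and
\begin{equation}\label{eq:tilde}
\tilde f(v_1\cdots v_n)=\sum\pm\,f(v_{I_1})\cdots f(v_{I_s}).
\end{equation}
The sum is over all partitions of $\{1,\dots,n\}$ into nonempty blocks with $\max I_1<\dots<\max I_s$. In this notation, the definitions in~\cite[Section~3.1]{CLX} read as follows.

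\begin{Def}
A \emph{Leibniz$_\infty[1]$ $\A$-algebra} is a dg $\A$-module $V$ with a degree $1$ map $\lambda\colon T_+(V)\to V$ such that $\lambda_1=\partial$, the $\lambda_n$ with $n\geq2$ are $\A$-linear, and $\lambda\hat\lambda=0$ on $T_+(V)$. A \emph{morphism} $(V,\lambda)\to(V',\lambda')$ is an $\A$-linear map $f\colon T_+(V)\to V'$ of degree $0$ with $f\hat\lambda=\lambda'\tilde f$ on $T_+(V)$. The composite of $f$ and $g$ is $g\tilde f$. An \emph{isomorphism} is a morphism whose linear part $f_1$ is bijective.
\end{Def}

To recognise operators of the forms~\eqref{eq:hat} and~\eqref{eq:tilde}, we use the coproduct of Ammar and Poncin~\cite{AP}, with the term $I=\emptyset$ included:
\[
\Delta\colon T_+(V)\to T(V)\otimes T_+(V),\qquad
\Delta(v_1\cdots v_n)=\sum_{I\sqcup J=\{1,\dots,n\},\ n\in J}\pm\,v_I\otimes v_J.
\]
By a \emph{coderivation} we mean an operator $Q$ on $T(V)$ that has a symbol, preserves $T_+(V)$, and satisfies $\Delta Q=Q^{(2)}\Delta$ on $T_+(V)$, where $Q^{(2)}=Q\otimes1+1\otimes Q$. The assignment $Q\mapsto Q^{(2)}$ is $\A$-linear and preserves commutators. Hence coderivations form an $\A$-module $\Coder(V)$ that is closed under commutators. Left multiplication $\ell_v(w)=vw$ by $v\in V$ is a coderivation with symbol $0$, because the new first letter goes either into $I$ or into $J$.

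\begin{lem}[cf.~\cite{AP}]\label{lem:coalgebra}\leavevmode
\begin{itemize}
\item[(a)] Every $\hat q$ is a coderivation.
\item[(b)] A coderivation $Q$ is determined by its symbol, by $Q(1)$, and by $\pi Q|_{T_+(V)}$.
\item[(c)] Let $F\colon T(V)\to T(V')$ be $\A$-linear of degree $0$, with $F(1)=1$, $F(T_+(V))\subset T_+(V')$ and $\Delta F=(F\otimes F)\Delta$. Then $F=\tilde f$ for $f=\pi F|_{T_+(V)}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) On $v_1\cdots v_n$, both $\Delta\hat q$ and $\hat q^{(2)}\Delta$ are the sum over all splittings $I\sqcup J$ with $n\in J$, together with a nonempty subset of $I$ or of $J$ to which $q$ is applied.

For the other two statements, note that $(1\otimes\pi)\Delta$ is the identity of $T_+(V)=T(V)\otimes V$.

(b) Suppose that the three data vanish. Then $Q$ vanishes on $\A$. Applying $1\otimes\pi$ to $\Delta Q=Q^{(2)}\Delta$ gives $Q(wv)=Q(w)v$ for $w\in T(V)$ and $v\in V$, so $Q=0$.

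(c) Applying $1\otimes\pi$ gives $F(v_1\cdots v_n)=\sum_{n\in J}\pm F(v_I)f(v_J)$. Splitting off the last block in~\eqref{eq:tilde} gives the same recursion for $\tilde f$.
\end{proof}

\subsection{Construction of the functor}

\subsubsection{The commutation relation}
Let $\B$ be any dg $\A$-module with an anchor $\rho$ and a $\rho$-connection $\nabla$. Extend $\nabla_b$ to $T(\B)$ by the Leibniz rule, acting as $\rho_b$ on $\A$. This is the case of~\eqref{eq:hat} with $q_1=\nabla_b$ and no higher components. Put
\[
X_b=\ell_b+\nabla_b\in\Coder(\B).
\]
Then $X_b$ is $\A$-linear in $b$, has symbol $\rho_b$, and satisfies $X_b(1)=b$. Since $bw=X_bw-\nabla_bw$ and $\nabla_b$ preserves the length of words, induction on the length gives the following generation principle.
\begin{itemize}
\item[(G)] \emph{A $\K$-subspace of $T_+(\B)$ that contains $\B$ and is stable under all $X_b$ is equal to $T_+(\B)$.}
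\end{itemize}

The next proposition contains Theorem~\ref{thm:structure}.

\begin{prop}\label{prop:key}
The operations $\R_n$ of~\eqref{eq:R} are $\A$-multilinear for $n\geq2$. The coderivation $D=\hat\R$, with symbol $d$, satisfies
\begin{equation}\label{eq:key}
[D,X_b]=X_{\partial b}
\end{equation}
and $D^2=0$. In particular, $(\B,\R)$ is a Leibniz$_\infty[1]$ $\A$-algebra.
\end{prop}

\begin{proof}
The operator $\R_2(b,-)$ has symbol $\rho_{\partial b}-[d,\rho_b]=0$. It is also $\A$-linear in $b$, since by~\eqref{eq:dgmodule} the two terms $(da)\nabla_b$ in $\R_2(ab,-)$ cancel. If $\R_n$ is $\A$-linear, then $[\R_n,\nabla_b]$ is $\A$-linear by (S2) and depends $\A$-linearly on $b$. This proves the first claim.

Both sides of~\eqref{eq:key} are coderivations with symbol $\rho_{\partial b}$ that send $1$ to $\partial b$. On $T_+(\B)$ we have $\pi X_b=\nabla_b\pi$. So for $w\in\B^{\otimes n}$ with $n\geq1$,
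\[
\pi[D,X_b](w)=\R_{n+1}(b,w)+[\R_n,\nabla_b](w).
\]
By~\eqref{eq:R}, this is $\nabla_{\partial b}w$ for $n=1$ and $0$ for $n\geq2$. In both cases it equals $\pi X_{\partial b}(w)$, and Lemma~\ref{lem:coalgebra}(b) gives~\eqref{eq:key}.

It follows that $[D^2,X_b]=[D,[D,X_b]]=X_{\partial^2b}=0$. Since $D^2$ vanishes on $\A$ and on $\B$, it vanishes everywhere by (G). Hence $\R\hat\R=\pi D^2=0$.
\end{proof}

\subsubsection{Functoriality}
All the morphisms that we need come from the following mapping property.

\begin{prop}\label{prop:mapping}
Let $(V,\lambda)$ be a Leibniz$_\infty[1]$ $\A$-algebra, and let $Y\colon\B\to\Coder(V)$ be an $\A$-linear map of degree $0$ such that, for all $b\in\B$,
\begin{equation}\label{eq:Y}
Y_b\text{ has symbol }\rho_b,\qquad Y_b(1)\in V,\qquad[\hat\lambda,Y_b]=Y_{\partial b}.
\end{equation}
Then there is a unique $\A$-linear map $F\colon T(\B)\to T(V)$ with
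\[
F(1)=1,\qquad FX_b=Y_bF.
\]
It equals $\tilde f$ for a morphism $f\colon(\B,\R)\to(V,\lambda)$ with $f_1(b)=Y_b(1)$.
\end{prop}

\begin{proof}
The map $F$ has to be the identity on $\A$, and the condition $FX_b=Y_bF$ is the recursion
\begin{equation}\label{eq:recursion}
F(bw)=Y_bF(w)-F(\nabla_bw).
\end{equation}
Suppose that $F$ is defined and $\A$-linear on $\B^{\otimes n}$. The right-hand side is then $\A$-linear in $b$, and by (S2) also in $w\in\B^{\otimes n}$. So it defines an $\A$-linear map on $\B^{\otimes(n+1)}$. This proves existence and uniqueness. It also shows that $F(b)=Y_b(1)\in V$ and $F(T_+(\B))\subset T_+(V)$.

Consider the two defects
\[
M=\Delta F-(F\otimes F)\Delta\quad\text{on }T_+(\B),\qquad N=\hat\lambda F-FD\quad\text{on }T(\B).
\]
Since $X_b$ and $Y_b$ are coderivations intertwined by $F$, we have $MX_b=Y_b^{(2)}M$. By~\eqref{eq:key} and~\eqref{eq:Y},
\[
NX_b=\bigl(Y_{\partial b}+(-1)^{\abs b}Y_b\hat\lambda\bigr)F-F\bigl(X_{\partial b}+(-1)^{\abs b}X_bD\bigr)=(-1)^{\abs b}Y_bN.
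\]
Thus the kernels of $M$ and $N$ are stable under all $X_b$. Both contain $\B$: we have $M(b)=1\otimes F(b)-1\otimes F(b)=0$, and $N(b)=NX_b(1)=0$ because $N(1)=0$. By (G), $M=0$ and $N=0$. Lemma~\ref{lem:coalgebra}(c) now gives $F=\tilde f$, and $\pi N=0$ is the morphism identity.
\end{proof}

\begin{Rem}
If $f_1$ is bijective, then so is $F$, because $F$ acts on $\B^{\otimes n}$ as $f_1^{\otimes n}$ modulo shorter words. Its inverse also intertwines the coproducts and the differentials. By Lemma~\ref{lem:coalgebra}(c), $f$ then has an inverse morphism.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:functor}: functoriality]
Let $(\B',\rho',\nabla')$ be a second dg module with an anchor and a connection. Let $f_1\colon\B\to\B'$ be a dg module morphism with $\rho'\circ f_1=\rho$; it need not respect the connections. By~\eqref{eq:key} for $\B'$, the family $Y_b=X'_{f_1(b)}$ satisfies~\eqref{eq:Y}. So $f_1$ extends to a morphism $f\colon(\B,\R)\to(\B',\R')$, characterised by
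\begin{equation}\label{eq:intertwine}
\tilde fX_b=X'_{f_1(b)}\tilde f.
\end{equation}
This condition holds for identity maps and is stable under composition. By the uniqueness in Proposition~\ref{prop:mapping}, the assignment $f_1\mapsto f$ therefore preserves identities and composites. Taking $f_1=\phi^\vee$ defines $\Kap(\phi)$. Taking $f_1=\id$, with different connections on the source and the target, gives isomorphisms between the functors defined by two choices of connections. They are natural because composites are preserved.
\end{proof}

Applying $\pi$ to~\eqref{eq:intertwine} gives $f_{n+1}(b,w)=\nabla'_{f_1(b)}f_n(w)-f_n(\nabla_bw)$. This is the recursion used in~\cite{CLX}, so our functor is the same as theirs.

\subsubsection{Homotopy invariance}
Since homotopic dg derivations have homotopic anchors, the next proposition completes the proof of Theorem~\ref{thm:functor}.

\begin{prop}\label{prop:homotopy}
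Let $\rho$ and $\rho'$ be homotopic anchors on a dg $\A$-module $\B$ that is projective as an $\A$-module. Let $\R$ and $\R'$ be the brackets of any $\rho$-connection $\nabla$ and any $\rho'$-connection $\nabla'$. Then there is an isomorphism $g\colon(\B,\R')\to(\B,\R)$ with $g_1=\id$.
\end{prop}

\begin{proof}
Let $\eta$ be as in~\eqref{eq:eta}. Lift it to operators $H_b$ on $\B$ by Lemma~\ref{lem:lift}, and extend each $H_b$ by the Leibniz rule to a coderivation with symbol $\eta_b$. With $X$ and $D$ constructed from $\nabla$, put
\[
Y_b=X_b+[D,H_b]+H_{\partial b}.
\]
By~\eqref{eq:dgmodule} and $D^2=0$, the differential $[D,-]$ makes $\Coder(\B)$ a dg $\A$-module. By~\eqref{eq:key}, $X\colon\B\to\Coder(\B)$ is a morphism of dg $\A$-modules. So is $Y$, since it differs from $X$ by the coboundary of the $\A$-linear map $H$. The symbol of $Y_b$ is $\rho_b+[d,\eta_b]+\eta_{\partial b}=\rho'_b$. Moreover $Y_b(1)=b$, because $D$, $H_b$ and $H_{\partial b}$ annihilate $1$. Now apply Proposition~\ref{prop:mapping} with source $(\B,\rho',\nabla')$ and target $(\B,\R)$.
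\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $\rho$ be the anchor of $\delta_j$ on $\B=\Omega_A(B)$. By~\eqref{eq:pairanchor}, the operator $\nabla_b=-\nabla^L_{jb}$ on $\B$ has symbol $\rho_b$ for $b\in\Gamma(B)$. Extending $\Omega_A$-linearly in $b$ gives a $\rho$-connection. For $b,e\in\Gamma(B)$ and $x\in\Gamma(A)$, with $\pr_B\colon L\to B$ the quotient map,
\begin{align*}
\iota_x\R_2(b,e)
&=\iota_x\bigl(\nabla_{\partial b}e-\partial\nabla_be+\nabla_b\partial e\bigr)\\
&=-\nabla^L_{j\pr_B[x,jb]}e+\nabla^L_x\nabla^L_{jb}e-\nabla^L_{jb}\nabla^L_xe+\nabla^L_{\pr_A[jb,x]}e\\
&=[\nabla^L_x,\nabla^L_{jb}]e-\nabla^L_{[x,jb]}e.
\end{align*}
So $\R_2=\lambda_2$. For $n\geq2$, the recursion~\eqref{eq:R} reads $\R_{n+1}(b,-)=[\R_n,\nabla^L_{jb}]$, which is the recursion for $\lambda_{n+1}$. By multilinearity, $\R_n=\lambda_n$ for all $n$. The theorem now follows from Propositions~\ref{prop:splitting} and~\ref{prop:homotopy}.
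\end{proof}

\begin{Rem}
Our $\delta_j$ has the opposite sign to the one in~\cite{CLX}, so that $\R_n=\lambda_n$ holds exactly. The choice is immaterial. Replacing $(\delta,\nabla)$ by $(-\delta,-\nabla)$ multiplies $\R_n$ by $(-1)^{n-1}$, and $-\id$ is an isomorphism between the two structures.
\end{Rem}

Modules are a special case of what we have proved. Let $(\B,\rho,\nabla)$ be as before, and let $\E$ be a dg $\A$-module with a $\rho$-connection $\nabla^\E$. With the last argument in $\E$, the recursion~\eqref{eq:R} defines maps $\mu_n\colon\B^{\otimes(n-1)}\otimes\E\to\E$. Equip $\B\oplus\E$ with the anchor and the connection
\[
\rho_{b+e}=\rho_b,\qquad\nabla_{b+e}=\nabla_b\oplus\nabla^\E_b.
\]
Its brackets restrict to $\R$ on $T_+(\B)$ and to $\mu$ on $T(\B)\otimes\E$. Its Leibniz identities on $T(\B)\otimes\E$ are the defining identities of a Leibniz$_\infty[1]$ module $(\E,\mu)$ over $(\B,\R)$.

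For a Lie pair and an $A$-module $E$, take $\E=\Omega_A(E)$ and an $L$-connection on $E$ extending the $A$-action, and define $\nabla^\E$ as in the proof above. The same computation, with $e\in\Gamma(E)$, shows that $\mu_2$ is the Atiyah cocycle of $E$. The higher $\mu_n$ are its iterated covariant derivatives, so $(\E,\mu)$ is the module of~\cite{CSX}.

\begin{Cor}\label{cor:modules}
For two choices of the splitting and of the $L$-connections on $B$ and $E$, the two module structures on $\Omega_A(E)$ are related by an $\Omega_A$-multilinear isomorphism over an isomorphism $g$ of the two algebras. If only the connection on $E$ changes, one can take $g=\id$.
\end{Cor}

\begin{proof}
Run the proof of Proposition~\ref{prop:homotopy} on $\B\oplus\E$ with $\eta_{b+e}=\eta_b$ and $H_{b+e}=H_b\oplus H^\E_b$, where $H$ and $H^\E$ come from Lemma~\ref{lem:lift}. For $b\in\B$, the operators $D$, $\ell_b$, $\nabla_b$, $\nabla'_b$ and $H_b$ preserve both $T(\B)$ and $T(\B)\otimes\E$. The resulting map $F$ fixes $1$ and $\E$, so by~\eqref{eq:recursion} it preserves these two subspaces as well. Hence $\pi F$ restricts to an isomorphism $g\colon T_+(\B)\to\B$ of algebras and to a map $\psi\colon T(\B)\otimes\E\to\E$ with $\psi|_\E=\id$. The morphism identity on $T(\B)\otimes\E$ says that $\psi$ is a module morphism over $g$. If only the connection on $E$ changes, take $\eta$, $H$ and $H^\E$ to be zero. Then $g=\id$ by uniqueness.
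\end{proof}

\section{Remarks and related work}\label{sec:remarks}

The proofs of Theorems~\ref{thm:structure} and~\ref{thm:functor} involve no division, so the assumption in~\cite{CLX} that $\K$ has characteristic zero is not needed. Projectivity enters only through the existence of connections and of the lift $H$.

The three theorems are those of Chen, Liu and Xiang~\cite{CLX}, and for Lie pairs Theorem~\ref{thm:structure} is due to Chen, Sti\'enon and Xu~\cite{CSX}. The idea of lifting the homotopy to operators on $\B$ also comes from~\cite{CLX}. There the connection is corrected by the commutator of this lift with $\partial$, and the higher corrections are written out separately. Taking the commutator with $D$ instead accounts for all of them at once.

The closest earlier argument is that of Bandiera~\cite[Section~3]{Ban}. He lets a pre-Lie algebra act on its symmetric coalgebra by multiplication plus covariant derivative, and uses this action to describe Kapranov's brackets and to prove that they do not depend on the K\"ahler metric up to isomorphism. That setting corresponds to a flat torsion-free connection. On the tensor algebra the operators $X_b$ have no relations to satisfy, which is why we need neither a Lie bracket nor a curvature condition. Gavrilov~\cite{Gav} considered the recursion~\eqref{eq:recursion} for ungraded vector spaces with $Y_b=\ell_b$. Calaque~\cite[Section~4.2]{Cal} used operators of the form $X_b$ on the tensor algebra of $L/A$ when the Atiyah class vanishes.

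Proposition~\ref{prop:mapping} is a relative of Bandiera's splitting criterion~\cite{Ban2}: an $L_\infty[1]$ algebra is isomorphic to an abelian one if and only if the evaluation of coderivations at $1$ has a dg right inverse. Bandiera, Seol, Sti\'enon and Xu~\cite{BSSX} proved this criterion over a cdga, and Seol and Wang~\cite{SW} gave an elementary proof. The coderivations in that criterion are linear over the base. We allow them a symbol, and Kapranov algebras then take the place of abelian ones. Finally, Laurent-Gengoux, Sti\'enon and Xu~\cite{LSX} used Poincar\'e--Birkhoff--Witt isomorphisms to construct a canonical $L_\infty[1]$ structure on $\Omega_A(L/A)$. Its brackets are symmetric and differ in general from those studied here.

\begin{thebibliography}{99}

\bibitem{AP} M.~Ammar and N.~Poncin, \emph{Coalgebraic approach to the Loday infinity category, stem differential for $2n$-ary graded and homotopy algebras}, Ann. Inst. Fourier (Grenoble) \textbf{60} (2010), 355--387; arXiv:0809.4328.

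\bibitem{Ban} R.~Bandiera, \emph{Formality of Kapranov's brackets in K\"ahler geometry via pre-Lie deformation theory}, Int. Math. Res. Not. IMRN (2016), 6626--6655; arXiv:1307.8066.

\bibitem{Ban2} R.~Bandiera, \emph{Homotopy abelian $L_\infty$ algebras and splitting property}, Rend. Mat. Appl. (7) \textbf{37} (2016), 105--122.

\bibitem{BSSX} R.~Bandiera, S.~Seol, M.~Sti\'enon and P.~Xu, \emph{Kapranov $L_\infty[1]$ algebras}, arXiv:2509.26341.

\bibitem{Cal} D.~Calaque, \emph{A PBW theorem for inclusions of (sheaves of) Lie algebroids}, Rend. Semin. Mat. Univ. Padova \textbf{131} (2014), 23--47; arXiv:1205.3214.

\bibitem{CLX} Z.~Chen, Z.~Liu and M.~Xiang, \emph{Kapranov's construction of sh Leibniz algebras}, Homology Homotopy Appl. \textbf{22} (2020), 141--165; arXiv:1808.08576.

\bibitem{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{From Atiyah classes to homotopy Leibniz algebras}, Comm. Math. Phys. \textbf{341} (2016), 309--349; arXiv:1204.1075.

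\bibitem{Gav} A.~V.~Gavrilov, \emph{Commutation relations on the covariant derivative}, arXiv:math/0605041.

\bibitem{Kap} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem{LSX} C.~Laurent-Gengoux, M.~Sti\'enon and P.~Xu, \emph{Poincar\'e--Birkhoff--Witt isomorphisms and Kapranov dg-manifolds}, Adv. Math. \textbf{387} (2021), 107792; arXiv:1408.2903.

\bibitem{SW} S.~Seol and K.~Wang, \emph{Linearisation, splitting property and homotopy algebras}, arXiv:2608.05875.

\end{thebibliography}

\end{document}
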